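\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\gP{\mathfrak{P}}
\def\gA{\mathfrak{A}}
\def\den{\mathfrak{d}}
\def\calo{\mathcal{O}}
\def\calC{\mathcal{C}}
\def\calE{\mathcal{E}}
\def\calH{\mathcal{H}}
\def\calK{\mathcal{K}}
\def\calS{\mathcal{S}}
\def\Cl{\mathrm{Cl}}
\DeclareMathOperator{\CFF}{CFF}
\DeclareMathOperator{\CFP}{CFP}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

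\title[Continued fractions over arbitrary number fields]{Finiteness and periodicity of $\mathfrak{P}$-adic continued fractions over arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-adic continued fractions, finiteness, periodicity, Weil height, class group, Euclidean minimum}
\subjclass{11J70, 11D88, 11Y65, 11R29}

\begin{document}

\begin{abstract}
Let $\gP$ be any prime ideal of any number field $K$. We show that a $\gP$-adic floor function with bounded values can be altered on finitely many balls, of arbitrarily small total measure, so that every element of $K$ has a finite or periodic continued fraction. All these expansions are finite if and only if the class of $\gP$ generates the class group. This removes the Euclidean hypothesis and the exceptional primes from a theorem of Capuano, Murru and Terracini, at the price of letting the floor function read finitely many extra digits. The complete quotients of $\alpha$ have height $O(H(\alpha))$, and we prove that in general this cannot be achieved without extra digits.
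\end{abstract}

\maketitle

\section{Introduction}

A continued fraction algorithm is determined by a floor function $s$. Starting from $\alpha_0=\alpha$, it computes the partial quotients $a_n$ and the complete quotients $\alpha_n$ by
\begin{equation}\label{eq:alg}
a_n=s(\alpha_n),\qquad \alpha_{n+1}=\frac1{\alpha_n-a_n},
\end{equation}
and it stops when $\alpha_n=a_n$. With the usual floor function on $\RR$ it stops exactly on the rationals, thanks to Euclidean division in $\ZZ$. Rosen \cite{Rosen} asked for algorithms that recognise in the same way the elements of a given number field. In $\QQ_p$, the floor function of Browkin \cite{Browkin} recognises $\QQ$, while that of Ruban \cite{Ruban} does not.

\medskip
Capuano, Murru and Terracini \cite{CMT} studied Rosen's problem in the completion $K_\gP$ of a number field $K$ at a prime ideal $\gP$. Their floor functions select, in each coset modulo $\gP$, an element of the ring $R$ of numbers that are integral outside $\gP$. The triple $(K,\gP,s)$ is called a \emph{type}. It has the $\CFF$ property if all the elements of $K$ have finite expansions, and the $\CFP$ property if they all have finite or eventually periodic ones. The main result of \cite{CMT}, Theorem 5.6, states that a field with Euclidean minimum less than $1$ has a $\CFF$ type for all but finitely many $\gP$. Theorem 7.4 of the same paper extends this to the primes of an ideal class $\calC$ with inhomogeneous minimum $\overline M_\calC<1$. In the other direction, $\CFF$ forces $[\gP]$ to generate the class group $\Cl(K)$ \cite[Proposition 7.1]{CMT}, and the authors ask whether this condition is sufficient.

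Later, Capuano, Checcoli, Mula and Terracini \cite{CCMT} obtained finiteness for every $K$ and all large $\gP$ by allowing extraneous denominators, so that the partial quotients no longer lie in $R$. For archimedean algorithms over quadratic fields that are not norm Euclidean, see \cite{GM,Martin}.

\medskip
In this paper we treat every field and every prime, and we keep the partial quotients in $R$. To do so we make one change in the definition. We say that a floor function has \emph{level} $\ell$ if $s(\alpha)$ depends only on $\alpha$ modulo $\gP^\ell$. The floor functions of \cite{CMT} are those of level $1$, and we allow any finite level. The algorithm \eqref{eq:alg} and its convergence are unaffected.

Our main result, Theorem \ref{teo:main}, shows that a very small departure from level $1$ is enough. Take any floor function of level $1$ whose values are bounded at the archimedean places. It can be altered on finitely many balls, of total measure as small as we wish, so that $\alpha\in K$ has a finite expansion exactly when the class of $\calo_K+\alpha\calo_K$ is a power of $[\gP]$, and an eventually periodic expansion otherwise. Thus, \emph{for types of finite level, $\CFP$ can always be achieved, and $\CFF$ can be achieved if and only if $[\gP]$ generates $\Cl(K)$}. In the latter case the length of the expansion is $O(1+\log H(\alpha))$, where $H$ is the Weil height. In particular, a field of class number one has a $\CFF$ type of finite level at every prime.

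The extra digits are read only on the finitely many cosets where the inequality in the finiteness criterion of \cite[Theorem 4.5]{CMT} fails, and our expansions always satisfy $H(\alpha_n)=O(H(\alpha))$. In the last section we show that some alteration is unavoidable for such a bound. If $\overline M_\calC>1$, then for all but finitely many $\gP\in\calC$ no type of level $1$ satisfies it (Theorem \ref{teo:converse}). Hence, apart from the boundary case $\overline M_\calC=1$, the Euclidean hypothesis of \cite{CMT} is exactly what is needed to control heights in level $1$ at large primes.

\medskip
The height estimate that we use is the one of \cite{CMT}, applied to whole blocks of partial quotients so as to exploit cancellation. The blocks are built from Vaserstein's theorem on elementary matrices. Covering a compact set by finitely many regions on which a height drops is a familiar device, used for $k$-stage Euclidean rings \cite{Cooke,GM} and for pseudomodular groups \cite{LR}.

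\medskip
Some problems remain. We do \emph{not} settle the question of \cite{CMT} for types of level $1$. By Theorem \ref{teo:converse}, a positive answer for $\QQ(\sqrt{-19})$ would require proving termination although heights grow by unbounded factors, a situation reminiscent of Mahler's problem on the powers of $3/2$ \cite{Mahler}. It would also be interesting to find the least level that suffices, and to treat the case $\overline M_\calC=1$.

\section{Notations and prerequisites}

Let $K$ be a number field of degree $d$, let $\Sigma$ be the set of its embeddings in $\CC$, and put $K_\RR=K\otimes_\QQ\RR$. For $x\in K_\RR$ we write
\[
N(x)=\prod_{\sigma\in\Sigma}|x^\sigma|,\qquad \|x\|_\infty=\max_{\sigma\in\Sigma}|x^\sigma|.
\]
The norm of a fractional ideal $\gA$ is $N(\gA)$, and $H$ is the absolute multiplicative Weil height. The symbol $\|\cdot\|$ denotes the Euclidean norm of a complex vector and the corresponding operator norm of a matrix.

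We fix a non-zero prime ideal $\gP$ of $\calo_K$, of any residue characteristic, and put $q=N(\gP)$. Let $\calo_\gP$ be the valuation ring of $K_\gP$, and normalise $|\cdot|_\gP$ so that a uniformizer has absolute value $1/q$. A \emph{coset} always means a coset of $\gP\calo_\gP$ in $K_\gP$. A \emph{ball} is a closed ball of positive radius in $K_\gP$, so it is compact and open.

Let $R$ be the ring of the elements of $K$ that are integral at all primes other than $\gP$. It is dense in $K_\gP$, it satisfies $R\cap\gP^k\calo_\gP=\gP^k$ for $k\in\ZZ$, and its class group is $\Cl(K)/\langle[\gP]\rangle$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[a)] There is $c_0\geq1$, depending only on $K$, such that for every fractional ideal $\gA$ and every $x\in K_\RR$ some $y\in\gA$ satisfies $\|x-y\|_\infty\leq c_0N(\gA)^{1/d}$.
\item[b)] Some positive power of $\gP$ has a generator $\eta$ with $|\eta^\sigma|>1$ for all $\sigma\in\Sigma$.
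\end{itemize}
\end{lemma}
\begin{proof}
By Dirichlet's unit theorem there is $T_0$ such that every $g\in K^\times$, after multiplication by a unit, satisfies $\|g\|_\infty\leq T_0N(g)^{1/d}$; see \cite[Lemma 5.5]{CMT}. For a), write $\gA=g\mathfrak B$ with such a $g$ and with $\mathfrak B$ in a fixed set of representatives of $\Cl(K)$, and approximate $x/g$ by an element of $\mathfrak B$. Such a $g$ also satisfies $|g^\sigma|\geq T_0^{1-d}N(g)^{1/d}$ for all $\sigma$. Applying this to a generator of a large principal power of $\gP$ gives b).
\end{proof}

We fix $\eta$ from now on. It is a unit of $R$, and $|\eta|_\gP=1/N(\eta)$. For every non-zero $m\in R$, infinitely many positive powers of $\eta$ are congruent to $1$ modulo $mR$.

\begin{definition}
The \emph{denominator} of $r\in K$ is the index $\den(r)=[R+Rr:R]$. We say that $r$ is \emph{principal} if $R+Rr$ is a principal fractional ideal of $R$, that is, if the class of $\calo_K+r\calo_K$ is a power of $[\gP]$.
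\end{definition}

Both notions depend only on $r$ modulo $R$, and only finitely many classes modulo $R$ have denominator below a given bound. If $r=x/y$ with $x,y\in R$, then
\begin{equation}\label{eq:den}
\den(r)\leq[R:yR]=N(y)|y|_\gP,\quad\text{with equality if }Rx+Ry=R.
\end{equation}
A representation with $Rx+Ry=R$ exists exactly when $r$ is principal.

Since $R^\times$ is infinite, the following theorem of Vaserstein \cite{Vaserstein} applies; see \cite[Theorem 1.1]{MRS} for a stronger statement.

\begin{theorem}\label{teo:vas}
The group $\SL_2(R)$ is generated by the matrices $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ with $x\in R$.
\end{theorem}

\section{$\gP$-adic continued fractions and heights}

\subsection{Floor functions and types of finite level}

\begin{definition}
Let $\ell\geq1$. A \emph{floor function of level $\ell$} is a map $s:K_\gP\to R$ such that
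\begin{itemize}
\item[a)] $|\alpha-s(\alpha)|_\gP<1$ for all $\alpha$, and $s(0)=0$;
\item[b)] $s(\alpha)=s(\beta)$ whenever $\alpha-\beta\in\gP^\ell\calo_\gP$.
\end{itemize}
We call $(K,\gP,s)$ a \emph{type of level $\ell$}. It is \emph{bounded} if $\sup_\alpha\|s(\alpha)\|_\infty<\infty$.
\end{definition}

For $\ell=1$ this is \cite[Definition 3.1]{CMT}. Bounded types of level $1$ exist for all $K$ and $\gP$, by Lemma \ref{lem:basic} a). The types of Browkin and Ruban, and those built in \cite[Theorems 5.6 and 7.4]{CMT}, are examples.

Put
\[
X=\{\alpha\in K_\gP\ :\ |\alpha|_\gP>1\}.
\]
In any level, the algorithm \eqref{eq:alg} gives $\alpha_n,a_n\in X$ for $n\geq1$. This is all that is used in \cite[\S3.3]{CMT} to show that an infinite expansion $[a_0,a_1,\ldots]$ converges to $\alpha$.

For $\alpha\in K$ we have $R+R\alpha_n=\alpha_{n+1}^{-1}(R+R\alpha_{n+1})$. So either all the complete quotients of $\alpha$ are principal, or none is. In particular, \emph{an element with a finite expansion is principal}; this is the argument of \cite[Proposition 7.1]{CMT}.

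We measure subsets of $X$ by the probability measure $\mu$ obtained from the normalised Haar measure of $\gP\calo_\gP$ by inversion. The coset of $a\in X$ has measure $|a|_\gP^{-2}$, and on it $\mu$ is proportional to the Haar measure. Thus $\alpha\mapsto1/(\alpha-a)$ carries the normalised restriction of $\mu$ to this coset onto $\mu$. It follows that the partial quotients of a type of level $1$ are independent and identically distributed with respect to $\mu$.

\subsection{The height of the complete quotients}

A \emph{letter} is an element of $R\cap X$, and a \emph{word} is a finite sequence $w=(a_0,\ldots,a_n)$ of letters. We set
\[
A(a)=\begin{pmatrix}a&1\\1&0\end{pmatrix},\qquad M_w=A(a_0)\cdots A(a_n),\qquad
\kappa(w)=\frac{\prod_{\sigma}\|M_w^\sigma\|}{|a_0\cdots a_n|_\gP}.
\]
By induction, the upper left entry of $M_w$ has absolute value $|a_0\cdots a_n|_\gP$. Under concatenation we have $\kappa(ww')\leq\kappa(w)\kappa(w')$. For a single letter,
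\[
\kappa(a)=\frac{\Theta(a)}{|a|_\gP},\qquad\text{where}\quad\Theta(a)=\prod_\sigma\|A(a^\sigma)\|\leq\prod_\sigma(1+|a^\sigma|).
\]
It is convenient to use the following variant of the height of $\alpha\in K$:
\[
\calH(\alpha)=\den(\alpha)\max(1,|\alpha|_\gP)\prod_\sigma\|(\alpha^\sigma,1)\|.
\]
It satisfies $1\leq H(\alpha)^d\leq\calH(\alpha)\leq2^{d/2}H(\alpha)^d$.

\begin{lemma}\label{lem:height}
For every word $w=(a_0,\ldots,a_n)$,
\[
\sup_{\beta\in K\cap X}\frac{\calH(\beta)}{\calH([a_0,\ldots,a_n,\beta])}=\kappa(w).
\]
\end{lemma}
\begin{proof}
Let $\mathbf v$ be the column vector $(\beta,1)$ and let $\alpha=[a_0,\ldots,a_n,\beta]$. The vector $M_w\mathbf v$ is proportional to $(\alpha,1)$, so by the product formula it can be used to compute $\calH(\alpha)$. The matrix $M_w\in\mathrm{GL}_2(R)$ preserves the maximum norm at the primes other than $\gP$. At $\gP$ it multiplies the maximum norm of $\mathbf v$ by $|a_0\cdots a_n|_\gP$. Therefore
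\[
\frac{\calH(\alpha)}{\calH(\beta)}=|a_0\cdots a_n|_\gP\prod_\sigma\frac{\|M_w^\sigma\mathbf v^\sigma\|}{\|\mathbf v^\sigma\|}.
\]
Since $\det M_w=\pm1$, the least singular value of $M_w^\sigma$ is $\|M_w^\sigma\|^{-1}$. This shows that the supremum is at most $\kappa(w)$. Equality holds because $K\cap X$ is dense in $K_\RR$.
\end{proof}

\begin{definition}
Let $s_0$ be a floor function of level $1$. A coset contained in $X$ is \emph{critical} for $s_0$ if the value $a$ of $s_0$ on it has $\kappa(a)\geq1$.
\end{definition}

A bounded type has finitely many critical cosets, and the finiteness criterion of \cite[Theorem 4.5]{CMT} applies to it exactly when it has none.

\section{The main tools}

On a critical coset, we shall approximate $\alpha$ by a principal element $r$ of bounded denominator and then follow a finite expansion of $r$. The first two lemmas provide the approximation and the expansion. The third deals with the points that cannot be approximated. The fourth shows that it is enough to intervene on a small set.

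\subsection{Approximation by principal elements}

For $r\in K$, $\epsilon>0$ and $\Lambda\geq1$, consider the ball
\[
U_r(\epsilon,\Lambda)=\Big\{\alpha\in K_\gP\ :\ \den(r)\,|\alpha-r|_\gP\prod_\sigma\max(|r^\sigma|,\Lambda)\leq\epsilon\Big\}.
\]
In the next lemma it is essential that $D$ does not depend on $\Lambda$. The proof uses the classical dichotomy between recurrent and divergent families of lattices, as in \cite{Dani}.

\begin{lemma}\label{lem:approx}
For every $\epsilon>0$ there is $D\geq1$ with the following property. For every $\Lambda\geq1$ and every compact $\calK\subset K_\gP$, the balls $U_r(\epsilon,\Lambda)$ with $r$ principal and $\den(r)\leq D$ cover all but finitely many points of $\calK$. The remaining points lie in $K$, are not principal, and have denominator at most $D$.
\end{lemma}
\begin{proof}
Let $\alpha\in\calK$. For $k\in\ZZ$ put
\[
\Gamma_k=\{(x,y)\in R\times\calo_K\ :\ |y\alpha-x|_\gP\leq q^{-k}\}.
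\]
The second projection maps this $\calo_K$-module onto $\calo_K$, with kernel $\gP^k\times\{0\}$. So $\Gamma_k$ is a lattice in $K_\RR^2$, whose covolume is $q^k$ times that of $\calo_K^2$. For a parameter $T>1$ we use the norm
\[
\|(x,y)\|_k=\max\big(Tq^{-k/d}\|x\|_\infty,\ T^{-1}\|y\|_\infty\big).
\]
The volume of its unit ball is $q^k$ times a constant depending on $K$. A non-zero vector of $\Gamma_k$ of norm less than $T$ has $y\neq0$, because $N(x)\geq q^k$ for non-zero $x\in\gP^k$.

\smallskip
\emph{Claim.} There is $c\geq1$, depending only on $K$ and $\gP$, such that, if all non-zero vectors of $\Gamma_k$ have norm at least $1/q$, then some $(x,y)\in\Gamma_k$ of norm at most $c$ satisfies $Rx+Ry=R$.

\smallskip
By Minkowski's second theorem, all the successive minima of $\Gamma_k$ are at most some $c'=c'(K,\gP)$. Hence $\Gamma_k$ contains $K$-independent vectors $\mathbf e_1,\mathbf e_2$ of norm at most $c'$. We have $N(\det(\mathbf e_1,\mathbf e_2))\leq(2c'^2)^dq^k$, so the module
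\[
\Gamma'=\{(\xi_1,\xi_2)\in K^2\ :\ \xi_1\mathbf e_1+\xi_2\mathbf e_2\in\Gamma_k\}
\]
contains $\calo_K^2$ with index at most $(2c'^2)^d$. It therefore belongs to a finite list depending only on $K$ and $\gP$. For large $j$, the lattice $\Gamma_k$ contains the basis $(\eta^j,0),(0,\eta^j)$ of $R^2$. Thus $R\Gamma_k=R^2$, and $\Gamma'$ contains a vector $(\xi_1,\xi_2)$ that is part of an $R$-basis of $R\Gamma'$. Fix one such vector for each module of the list that has one. Then $\xi_1\mathbf e_1+\xi_2\mathbf e_2$ is part of a basis of $R^2$ and has norm at most $c'(\|\xi_1\|_\infty+\|\xi_2\|_\infty)$. This proves the claim.

\smallskip
Choose $T>c$ with $(c/T)^d\leq\epsilon$, and put $D=(cT)^d$. Given $\Lambda$, choose $k_1$ with $q^{k_1/d}\geq\Lambda T^2$.

Suppose that the claim applies for some $k\geq k_1$, and let $r=x/y$. Then $r$ is principal, and $\den(r)=N(y)|y|_\gP\leq D$ by \eqref{eq:den}. Both $\|x\|_\infty$ and $\Lambda\|y\|_\infty$ are at most $cq^{k/d}/T$, so
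\[
\den(r)|\alpha-r|_\gP\prod_\sigma\max(|r^\sigma|,\Lambda)=|y\alpha-x|_\gP\prod_\sigma\max(|x^\sigma|,\Lambda|y^\sigma|)\leq(c/T)^d.
\]
Hence $\alpha\in U_r(\epsilon,\Lambda)$.

Otherwise, for each $k\geq k_1$ there is a non-zero $(x_k,y_k)\in\Gamma_k$ with $\|(x_k,y_k)\|_k<1/q$. Since $\Gamma_{k+1}\subset\Gamma_k$, the number $\Delta=x_ky_{k+1}-x_{k+1}y_k$ lies in $\gP^k$. On the other hand
\[
\|\Delta\|_\infty\leq q^{-2}(1+q)q^{k/d}<q^{k/d},
\]
so $\Delta=0$. Thus $x_k/y_k$ does not depend on $k$. From $|y_k|_\gP\geq1/N(y_k)\geq T^{-d}$ we get $|\alpha-x_k/y_k|_\gP\leq T^dq^{-k}$. Hence $\alpha=x_{k_1}/y_{k_1}\in K$ and $\den(\alpha)\leq D$.

The numbers $y_{k_1}$ and $x_{k_1}=\alpha y_{k_1}$ lie in $R$, and they are bounded at $\gP$ and at the archimedean places independently of $\alpha\in\calK$. So there are finitely many such $\alpha$. Those that are principal are covered by their own ball $U_\alpha(\epsilon,\Lambda)$.
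\end{proof}

\subsection{Finite expansions of principal elements}

Theorem \ref{teo:vas} gives every principal element a finite continued fraction over $R$, but its partial quotients need not be letters. We correct this by multiplying the remainders of a division chain by units.

\begin{lemma}\label{lem:chain}
For every coset $\calE\subset X$ there is a constant $c_1$ with the following property. Given a principal class in $K/R$ and numbers $\gamma>0$ and $W_0>1$, there are a word $(a_1,\ldots,a_n)$ and $P,t\in K^\times$ such that
\begin{itemize}
\item[a)] $W_0<|a_1|_\gP<\cdots<|a_{n-1}|_\gP$, $\kappa(a_i)\leq\gamma$ for $i<n$, and $a_n\in\calE$;
\item[b)] $\|t\|_\infty\leq c_1$, $|t|_\gP<1$ and $|P|_\gP=|a_1\cdots a_n|_\gP$;
\item[c)] for every $r$ in the given class there is $a_0(r)\in R$ with
\[
A(a_0(r))A(a_1)\cdots A(a_n)=P\begin{pmatrix}r&rt-P^{-2}\\1&t\end{pmatrix}.
\]
\end{itemize}
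\end{lemma}
\begin{proof}
Write the class as $x/m+R$ with $Rx+Rm=R$, and choose $y\in R$ with $xy\equiv1\pmod m$. Congruences are taken in $R$. The inverses of the elements of $\calE$ form a translate of $\gP^h\calo_\gP$, for some $h$ depending only on $\calE$. By the density of $R$ and Lemma \ref{lem:basic} a), we may change $y$ modulo $m$ so that $t=y/m$ satisfies
\[
1/t\in\calE,\qquad\|t\|_\infty\leq c_1:=c_0q^{h/d}.
\]

The generators in Theorem \ref{teo:vas} are products of two matrices $A(\cdot)$. Hence $(m,y)$ is the first column of a product $A(x_1)\cdots A(x_k)$ with $x_i\in R$, and the sequence
\[
w_0=m,\qquad w_1=y,\qquad w_{i+1}=w_{i-1}-x_iw_i
\]
reaches $0$. Consecutive terms are coprime, so the term before the first zero is a unit. Keep the sequence up to this unit and continue it with a few terms equal to $1$. We obtain non-zero elements $w_0,\ldots,w_n$ of $R$, with $n\geq3$ odd, $w_n=1$ and
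\[
w_{i-1}\equiv w_{i+1}\pmod{w_i}\qquad(1\leq i\leq n),
\]
where $w_{n+1}=0$.

Let $\zeta\equiv1\pmod{w_0\cdots w_n}$ be a positive power of $\eta$. Put $e_0=e_1=0$ and $e_{i+1}=e_i+n-i$ for $1\leq i\leq n$, and let $z_i=\zeta^{e_i}w_i$. Then $b_i=(z_{i-1}-z_{i+1})/z_i$ belongs to $R$ for $1\leq i\leq n$. Explicitly,
\[
b_1=\frac1t-\zeta^{n-1}\frac{w_2}{w_1},\qquad
b_i=\zeta^{-(n-i+1)}\frac{w_{i-1}}{w_i}-\zeta^{n-i}\frac{w_{i+1}}{w_i}\quad(2\leq i\leq n).
\]
As $N(\zeta)\to\infty$, we eventually have $b_1\in\calE$ and, for $i\geq2$,
\[
|b_i|_\gP=N(\zeta)^{n-i+1}|w_{i-1}/w_i|_\gP,\qquad\Theta(b_i)=O\big(N(\zeta)^{n-i}\big).
\]
So the reversed sequence $a_i=b_{n+1-i}$ satisfies a) when $N(\zeta)$ is large.

The matrix $A(b_i)$ sends $(z_i,z_{i+1})$ to $(z_{i-1},z_i)$. Hence the first column of $A(b_1)\cdots A(b_n)$ is $(P,tP)$, where $P=m/z_n$. Transposing, we get
\[
A(a_1)\cdots A(a_n)=\begin{pmatrix}P&tP\\P'&P''\end{pmatrix}
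\]
with $P',P''\in R$, and b) follows. The determinant is $-1$, we have $tP=y/z_n$, and $z_n$ is a unit congruent to $1$ modulo $m$. Therefore $yP'\equiv1\pmod m$, so $P'/P=z_nP'/m$ lies in $x/m+R$. For $r$ in this class put $a_0(r)=r-P'/P$. The product in c) then has first column $(rP,P)$, second row $(P,tP)$ and determinant $1$, which determines it.
\end{proof}

\subsection{Expansions of period two}

\begin{lemma}\label{lem:cycle}
Let $r,r^*\in K\cap X$ with $r-r^*\in\gP$. Let $\zeta$ be a positive power of $\eta$ such that $(\zeta-1)r^*$ and $(\zeta-1)/r^*$ lie in $R$, and put
\[
a=r-\zeta r^*,\qquad a^*=(1-\zeta)r^*,\qquad b=(\zeta^{-1}-1)/r^*.
\]
If $N(\zeta)$ is large enough, then $a,a^*,b$ are letters and the following hold.
\begin{itemize}
\item[a)] If $|\alpha-r|_\gP<N(\zeta)^{-2}$, then $\alpha=[a,b,\beta]$ with $|\beta-r^*|_\gP=N(\zeta)^2|\alpha-r|_\gP$.
\item[b)] For every $j\geq1$, the word $w_j=(a,b,a^*,b,\ldots,a^*,b)$ of length $2j$ satisfies $\kappa(w_j)\leq\prod_\sigma(1+|(r^*)^\sigma|)$.
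\end{itemize}
\end{lemma}
\begin{proof}
The elements $a^*$, $b$ and $a=a^*+r-r^*$ lie in $R$. If $|\zeta r^*|_\gP<1$, they are letters and $|ab|_\gP=|a^*b|_\gP=N(\zeta)$. We have $r-a=\zeta r^*$ and $1/(\zeta r^*)-b=1/r^*$. Part a) follows by applying twice the identity $|1/x'-1/x|_\gP=|x'-x|_\gP/|x|_\gP^2$, valid for $|x'-x|_\gP<|x|_\gP$, first with $x=\zeta r^*$ and then with $x=1/r^*$.

For b), a direct computation gives
\[
A(a^*)A(b)=G\diag(\zeta^{-1},\zeta)G^{-1},\qquad G=\begin{pmatrix}r^*&r^*\\1&-\zeta^{-1}\end{pmatrix}.
\]
Hence
\[
\zeta^{-j}M_{w_j}=\begin{pmatrix}1&r-r^*\\0&1\end{pmatrix}G\diag(\zeta^{-2j},1)G^{-1}.
\]
As $N(\zeta)\to\infty$, this tends to $\left(\begin{smallmatrix}1&-r^*\\0&0\end{smallmatrix}\right)$ in each embedding $\sigma$, uniformly in $j\geq1$. The limit has norm strictly less than $1+|(r^*)^\sigma|$. The denominator of $\kappa(w_j)$ is $N(\zeta)^j$, so b) follows.
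\end{proof}

\subsection{Small sets met by every expansion}

The next statement is a marker lemma in the spirit of Krieger \cite{Krieger}. Lexicographic minima are used in a similar way to construct unavoidable sets of words in \cite{CHP}.

\begin{lemma}\label{lem:marker}
Consider a type of level $1$, a non-empty finite union of cosets $\calK\subset X$, and $\delta>0$. There are a finite union of balls $E\subset\calK$ with $\mu(E)<\delta$ and an integer $L$ such that every $\alpha\in\calK$ has a complete quotient $\alpha_n\in E$ with $0\leq n\leq L$.
\end{lemma}
\begin{proof}
To each $\alpha\in X$ with infinite expansion attach the sequence $\omega(\alpha)\in\{0,1\}^\NN$ whose $n$-th term is $0$ exactly when $\alpha_n\in\calK$. Its law is a Bernoulli measure in which both symbols have positive probability. Let $Y$ be the set of the sequences that are lexicographically less than or equal to all their shifts. Almost every sequence contains a $1$ and arbitrarily long runs of zeros, so $Y$ is a null set.

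Choose an open set $O\supset Y$ of measure less than $\delta$. The points with finite expansion are countable. By outer regularity there is an open set $O'\subset\calK$ with $\mu(O')<\delta$ that contains every $\alpha\in\calK$ whose expansion is finite or satisfies $\omega(\alpha)\in O$.

Every $\alpha\in\calK$ has a complete quotient $\alpha_n$ in $O'$. If its expansion is finite, take $n=0$. Otherwise, let $z$ be the least element in the closure of the set of shifts of $\omega(\alpha)$. Then $z\in Y$, and $z$ begins with $0$ because $\omega(\alpha)$ does. So some shift $\omega(\alpha_n)$ begins with $0$ and lies in $O$, whence $\alpha_n\in O'$.

Choose a ball in $O'$ around $\alpha_n$. For all $\beta$ near $\alpha$, the complete quotient $\beta_n$ is defined and lies in this ball. Finitely many of these neighbourhoods cover $\calK$, and we let $E$ be the union of the corresponding balls.
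\end{proof}

\section{The $\CFF$ and $\CFP$ properties for arbitrary number fields}

\begin{theorem}\label{teo:main}
Let $K$ be a number field and $\gP$ a non-zero prime ideal of $\calo_K$. Let $(K,\gP,s_0)$ be a bounded type of level $1$, and let $\delta>0$. There is a type $(K,\gP,s)$ of finite level with the following properties.
\begin{itemize}
\item[a)] An element $\alpha\in K$ has a finite expansion if and only if the class of $\calo_K+\alpha\calo_K$ is a power of $[\gP]$.
\item[b)] Every other element of $K$ has an eventually periodic expansion. The periods have length $2$ and are finite in number.
\item[c)] There is $C$ such that $H(\alpha_n)\leq CH(\alpha)$ for every $\alpha\in K$ and every complete quotient $\alpha_n$. If $[\gP]$ generates $\Cl(K)$, then $H(\alpha_n)\leq C\lambda^nH(\alpha)$ for some $\lambda<1$ independent of $\alpha$, so the expansion has length $O(1+\log H(\alpha))$.
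\item[d)] We have $s=s_0$ outside a finite union of balls $Z\subset X$ with $\mu(Z)<\delta$. Moreover, $s$ is constant on every coset that is not critical for $s_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\calK$ be the union of the critical cosets and put $\rho=c_0q^{1/d}$. Let $C_1\geq(2+2\rho)^d$ be an upper bound for $\Theta$ on the values of $s_0$. For $\alpha\in X$ we have $\kappa(s_0(\alpha))\leq C_1/|\alpha|_\gP$. Hence there is $\nu\in[1/2,1)$ such that $\kappa(s_0(\alpha))\leq\nu$ on $X\setminus\calK$. If $\calK$ is empty, we take $s=s_0$ and $Z=\Omega=\emptyset$, and go directly to Step 6.

\medskip
\emph{Step 1: the constants.} Lemma \ref{lem:marker}, applied to $s_0$, gives a set $E\subset\calK$ with $\mu(E)<\delta/2$ and an integer $L$. Fix a critical coset $\calE$, let $c_1$ be its constant in Lemma \ref{lem:chain}, and put
\[
C_2=3^d(1+c_1)^d,\qquad\gamma=\frac1{2C_1^{L+1}},\qquad\epsilon=\frac\gamma{C_1C_2}.
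\]
Let $D$ be given by Lemma \ref{lem:approx} for this $\epsilon$.

The non-principal elements $r\in K\cap\calK$ with $\den(r)\leq D$ lie in finitely many classes modulo $R$ and in finitely many cosets. So they form finitely many classes $r+\gP$. In each class we choose, by Lemma \ref{lem:basic} a), a representative $r^*$ with $\|r^*-(1+\rho)\|_\infty\leq\rho$. Then
\begin{equation}\label{eq:star}
1\leq|(r^*)^\sigma|\leq1+2\rho\qquad(\sigma\in\Sigma).
\end{equation}
Let $\Omega^*\subset\calK$ be the finite set of these representatives. It does not meet $R$.

We now define $s$ on pairwise disjoint sets $S_1,V,S_2,B,F$. Their union will be $Z$, and we put $s=s_0$ elsewhere.

\medskip
\emph{Step 2: the finite words.} Apply Lemma \ref{lem:chain}, with the above $\gamma$, to each principal class in $K/R$ of denominator at most $D$. We start with a large $W_0$ and increase it from one class to the next. The letters $a_i$ with $i<n$, taken over all these words, then lie in distinct non-critical cosets, whose union $S_1$ has measure less than $\delta/8$. We put $s=a_i$ on the coset of $a_i$.

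Choose $W$ larger than every value of $|\cdot|_\gP$ on $\calK\cup S_1$. For each $e$ that is the last letter of one of our words, let $V_e$ be the ball of radius $\delta_1$ around $e$, and let $V=\bigcup V_e$. We take $\delta_1\leq1/W$ so small that these balls are pairwise disjoint, that $V\cap\Omega^*=\emptyset$ and $\mu(V)<\delta/8$, and that
\begin{equation}\label{eq:last}
\kappa(e)\,C_1\delta_1\leq\gamma\qquad\text{for every }e.
\end{equation}
Note that $V\subset\calE$. We put $s=e$ on $V_e$.

Next, choose $\Lambda\geq1$ such that the numbers $P$ attached to our words all satisfy
\begin{equation}\label{eq:Lambda}
\|P^{-2}\|_\infty\leq\Lambda,\qquad|P|_\gP^2\leq\delta_1\Lambda^d.
\end{equation}
Let $\Omega$ consist of $\Omega^*$ and of the points of $\calK\setminus V$ left uncovered in Lemma \ref{lem:approx} for this $\Lambda$. It is a finite set of non-principal elements of $K$, contained in $\calK\setminus V$ and stable under $r\mapsto r^*$.

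\medskip
\emph{Step 3: the periodic words.} Take one $\zeta$ for which Lemma \ref{lem:cycle} holds for all the pairs $(r,r^*)$ with $r\in\Omega$. Write $a_r=r-\zeta r^*$ and $b_{r^*}=(\zeta^{-1}-1)/r^*$. By \eqref{eq:star} we have $\Theta(b_{r^*})\leq3^d\leq C_1$, and the words $w_j$ of that lemma satisfy
\begin{equation}\label{eq:run}
\kappa(w_j)\leq C_1\qquad(j\geq1).
\end{equation}
We take $N(\zeta)$ so large that the $b_{r^*}$, for $r^*\in\Omega^*$, satisfy $|b_{r^*}|_\gP>W$ and $\kappa(b_{r^*})\leq\gamma$, and lie in distinct cosets whose union $S_2$ has measure less than $\delta/8$. We put $s=b_{r^*}$ on the coset of $b_{r^*}$.

For $r\in\Omega$, let $B_r\subset B'_r$ be the balls around $r$ of radii $N(\zeta)^{-2}\delta_2$ and $\delta_2$. Here $\delta_2<1$ is so small that the $B'_r$ are pairwise disjoint, lie in $\calK\setminus V$, and have total measure less than $\delta/8$. Let $B=\bigcup B_r$, and put $s=a_r$ on $B_r$.

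\medskip
\emph{Step 4: the approximations.} The set
\[
F=\Big(E\cup\bigcup_{r\in\Omega}B'_r\Big)\setminus(V\cup B)
\]
is compact, open and contained in $\calK\setminus(V\cup\Omega)$. So it is covered by finitely many balls $U_r(\epsilon,\Lambda)$ with $r$ principal and $\den(r)\leq D$. Order these balls. For $\beta\in F$ put $s(\beta)=a_0(r)$, where $U_r(\epsilon,\Lambda)$ is the first one containing $\beta$ and $a_0(r)$ comes from the word chosen for $r+R$. Since $r=[a_0(r),a_1,\ldots,a_n]$ and $|\beta-r|_\gP<1$, we have $|\beta-s(\beta)|_\gP<1$.

This completes the definition of $s$. It is locally constant and agrees with $s_0$ outside the compact set $Z$, so it is a floor function of finite level. Property d) holds by construction. We also have $E\subset Z$ and
\begin{equation}\label{eq:deep}
\kappa(s(\xi))\leq C_1/|\xi|_\gP\qquad\text{whenever }|\xi|_\gP\geq W.
\end{equation}

\medskip
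\emph{Step 5: expansions starting in $Z$.} By Lemma \ref{lem:cycle} a), every $r\in\Omega$ has the expansion $[a_r,b_{r^*},\overline{a_{r^*},b_{r^*}}]$. For the other points of $Z$ we prove the following.

\smallskip
\emph{Claim.} The expansion of $\beta\in Z\setminus\Omega$ begins with a word $w'w''$, where $w'$ is empty or is one of the words $w_j$, and $w''$ is non-empty and has length bounded independently of $\beta$. Either the expansion ends there, or $\kappa(w'')\leq\gamma$.

\smallskip
If $\beta\in S_1\cup S_2$, we take for $w''$ the letter $s(\beta)$.

If $\beta\in V_e$, then either $\beta=e$ and the expansion ends, or $\beta=[e,\xi]$ with $|\xi|_\gP\geq1/\delta_1$. In the second case $w''=(e,s(\xi))$ works, by \eqref{eq:last} and \eqref{eq:deep}.

Let $\beta\in F$, with $r$ as in Step 4. Put $w=(a_0(r),a_1,\ldots,a_n)$, and let $P,t$ be as in Lemma \ref{lem:chain}. If $\beta\neq r$, part c) of that lemma gives
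\[
\beta=[a_0(r),a_1,\ldots,a_n,\xi],\qquad\xi=-t-\frac1{P^2(\beta-r)}.
\]
Since $|\beta-r|_\gP\leq\Lambda^{-d}$, it follows from \eqref{eq:Lambda} that
\begin{equation}\label{eq:xi}
1/|\xi|_\gP=|P|_\gP^2\,|\beta-r|_\gP\leq\delta_1.
\end{equation}
Thus $[a_n,\xi]$ lies in $V_{a_n}$, and $[a_i,\ldots,a_n,\xi]$ lies in the coset of $a_i$ for $1\leq i<n$. By Step 2, the algorithm applied to $\beta$ produces the word $w$ and reaches $\xi$. In the same way, if $\beta=r$ it produces $w$ and stops.

The matrix $P^{-1}M_w$ is the product of the column $(r,1)$ and the row $(1,t)$, plus a matrix whose only non-zero entry is $-P^{-2}$. By \eqref{eq:Lambda},
\[
\|M_w^\sigma\|\leq3(1+c_1)\,|P^\sigma|\max(|r^\sigma|,\Lambda).
\]
Moreover $\den(r)=N(P)|P|_\gP$ by \eqref{eq:den}, since $(rP,P)$ is a column of $M_w\in\SL_2(R)$. For $\beta\neq r$, let $w''$ be $w$ followed by $s(\xi)$. Using \eqref{eq:deep} and \eqref{eq:xi}, we obtain
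\begin{align*}
\kappa(w'')&\leq\frac{C_2N(P)\prod_\sigma\max(|r^\sigma|,\Lambda)}{|P|_\gP}\cdot C_1|P|_\gP^2\,|\beta-r|_\gP\\
&=C_1C_2\,\den(r)\,|\beta-r|_\gP\prod_\sigma\max(|r^\sigma|,\Lambda)\ \leq\ C_1C_2\epsilon=\gamma.
\end{align*}

Finally, let $\beta\in B_r\setminus\{r\}$. By Lemma \ref{lem:cycle} a), the algorithm produces $(a_r,b_{r^*})$ and reaches a point of $B'_{r^*}\setminus\{r^*\}$. As long as this point lies in $B_{r^*}$, the algorithm produces $(a_{r^*},b_{r^*})$ and multiplies the distance from $r^*$ by $N(\zeta)^2$. So, after some word $w'=w_j$, it reaches $B'_{r^*}\setminus B_{r^*}\subset F$, and the previous case applies. The claim is proved.

\medskip
\emph{Step 6: conclusion.} The function $s$ takes finitely many values on $\calo_\gP$, so $H(\alpha_1)=O(H(\alpha))$ for $\alpha\in K\cap\calo_\gP$. We may therefore assume $\alpha\in K\cap X$. We cut its expansion into blocks.

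If $\alpha\notin\calK$, the first block is the letter $s(\alpha)$, which has $\kappa\leq\nu$. Let $\alpha\in\calK$. Its expansions for $s$ and for $s_0$ agree until a complete quotient $\beta$ falls in $Z$. As $E\subset Z$, this happens after at most $L$ letters, each of which has $\kappa\leq C_1$. If $\beta\notin\Omega$, the first block consists of these letters followed by the word $w'w''$ of Step 5. Unless the expansion ends there, \eqref{eq:run} shows that this block has
\[
\kappa\leq C_1^L\cdot C_1\cdot\gamma=\tfrac12\leq\nu.
\]
We then repeat the procedure from the complete quotient that follows the block.

By Lemma \ref{lem:height}, each block after which the expansion continues multiplies $\calH$ by at most $\nu$. Since $\calH\geq1$, after finitely many blocks the expansion either ends or reaches $\Omega$. In the first case $\alpha$ is principal. In the second case $\alpha$ is not principal, and its expansion has period $(a_{r^*},b_{r^*})$ for some $r^*\in\Omega^*$. This proves a) and b).

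The function $\kappa$ is bounded on the letters in the image of $s$. Each initial segment of a block consists of at most one word $w_j$ and a bounded number of other letters. The same holds for the initial segments of the last part of an expansion that reaches $\Omega$. By \eqref{eq:run}, $\kappa$ is bounded on all these segments, so $\calH(\alpha_n)=O(\calH(\alpha))$.

If $[\gP]$ generates $\Cl(K)$, then $\Omega$ is empty and no word $w_j$ occurs. The blocks then have length at most some $L'$, so $\calH(\alpha_n)=O(\nu^{n/L'}\calH(\alpha))$. This proves c).
\end{proof}

\begin{corollary}\label{cor:main}
For every number field $K$ and every non-zero prime ideal $\gP$ there is a $\CFP$ type of finite level. There is a $\CFF$ type of finite level if and only if $[\gP]$ generates $\Cl(K)$. In particular, $K$ has such a $\CFF$ type at every prime if and only if its class number is $1$.
\end{corollary}
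\begin{proof}
The existence statements follow from Theorem \ref{teo:main}. Conversely, if a $\CFF$ type exists, then every element of $K$ is principal. Every ideal is generated by two elements, so every ideal class contains some $\calo_K+\alpha\calo_K$ and is therefore a power of $[\gP]$. For the last assertion, apply this to a principal prime ideal.
\end{proof}

If extraneous denominators are allowed, as in \cite{CCMT}, then in finite level no prime has to be excluded, and only finitely many partial quotients need such a denominator.

\begin{corollary}
For every $K$ and $\gP$ there is a map $s:K_\gP\to K$ for which the algorithm \eqref{eq:alg} stops on all of $K$, and which is a floor function of finite level except that finitely many of its values may lie outside $R$.
\end{corollary}
\begin{proof}
In the proof of Theorem \ref{teo:main}, redefine $s=r$ on the ball of radius $\delta_3$ around each $r\in\Omega$, where $\delta_3$ is smaller than the radius of $B_r$. Let $\beta\in K\setminus\{r\}$ lie in this ball. The next complete quotient $\xi=1/(\beta-r)$ satisfies $|\xi|_\gP\geq1/\delta_3$ and $\calH(\xi)\leq C_3\calH(\beta)$, with $C_3$ depending only on $K$ and $\Omega$. By \eqref{eq:deep}, if $\delta_3$ is small, then two steps from $\beta$ either end the expansion or multiply $\calH$ by at most $\gamma$.

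The other cases of Step 5 are unchanged, because the distance from the centre increases along the words $w_j$. Step 6 now shows that every expansion ends.
\end{proof}

\section{Heights in level one and Euclidean ideal classes}

The \emph{inhomogeneous minimum} of an ideal class $\calC$ is
\[
\overline M_\calC=\sup_{z\in K_\RR}\ \inf_{y\in\gA}\frac{N(z+y)}{N(\gA)},
\]
where $\gA$ is any ideal in $\calC$. If $\overline M_\calC<1$, the types of level $1$ built in \cite[Theorem 7.4]{CMT} for large $\gP\in\calC$ have no critical coset, so they satisfy Theorem \ref{teo:main} c) without alteration. We now prove a converse. We need the following result of Berger and Wang \cite{BW}, in which $\varrho$ denotes the spectral radius.

\begin{theorem}\label{teo:BW}
Let $\calS$ be a non-empty bounded set of complex square matrices of the same size, and let $\calS^n$ be the set of products of $n$ elements of $\calS$. Then
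\[
\lim_{n\to\infty}\ \sup_{\Phi\in\calS^n}\|\Phi\|^{1/n}=\limsup_{n\to\infty}\ \sup_{\Phi\in\calS^n}\varrho(\Phi)^{1/n}.
\]
\end{theorem}

\begin{theorem}\label{teo:converse}
Let $\calC$ be an ideal class of $K$ with $\overline M_\calC>1$. For all but finitely many prime ideals $\gP\in\calC$, every type $(K,\gP,s)$ of level $1$ satisfies
\[
\sup\big\{H(\alpha_n)/H(\alpha)\ :\ \alpha\in K,\ \alpha_n\text{ a complete quotient of }\alpha\big\}=\infty.
\]
\end{theorem}
\begin{proof}
Suppose that there is an infinite sequence of primes $\gP\in\calC$, each with a floor function $s_\gP$ of level $1$ for which the supremum is finite. Along this sequence $q=N(\gP)$ tends to infinity. Let $\calS_\gP$ be the finite set of the matrices
\[
\Phi(a)=\frac1q\bigotimes_{\sigma\in\Sigma}A(a^\sigma),\qquad a\in s_\gP(K_\gP),\quad|a|_\gP=q,
\]
which have size $2^d$. For a word $w=(a_0,\ldots,a_n)$ in these letters we have $\|\Phi(a_0)\cdots\Phi(a_n)\|=\kappa(w)$.

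Since the level is $1$, every $\beta\in K\cap X$ is a complete quotient of $[a_0,\ldots,a_n,\beta]$. By Lemma \ref{lem:height}, the semigroup generated by $\calS_\gP$ is therefore bounded, and all its elements have spectral radius at most $1$. For $x\in\CC$, the determinant and the trace of $A(x)$ show that
\[
\varrho(A(x))\geq\max(1,|x|/2)\geq\|A(x)\|/3.
\]
Hence $\|\Phi(a)\|\leq3^d$, uniformly in $\gP$.

After passing to a subsequence, the sets $\calS_\gP$ converge in the Hausdorff metric to a compact set $\calS$. By continuity, every product of elements of $\calS$ has spectral radius at most $1$. Theorem \ref{teo:BW} gives
\begin{equation}\label{eq:jsr}
\lim_{n\to\infty}\ \sup_{\Phi\in\calS^n}\|\Phi\|^{1/n}\leq1.
\end{equation}

Fix $\lambda$ with $1<\lambda<\overline M_\calC$. For $t\in K_\RR$, let $\mathbf e(t)=\bigotimes_\sigma(1,t^\sigma)$, regarded as a column vector. We claim that for every $t\in K_\RR$ there are $\Phi\in\calS$, $t'\in K_\RR$ and $c\in\CC$ with
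\begin{equation}\label{eq:grow}
\Phi\,\mathbf e(t)=c\,\mathbf e(t'),\qquad|c|\geq\lambda.
\end{equation}
Since $\|\mathbf e(0)\|=1$ and $\|\mathbf e(t')\|\geq1$, iterating \eqref{eq:grow} from $t=0$ produces elements of $\calS^n$ of norm at least $\lambda^n$. This contradicts \eqref{eq:jsr}, so it remains to prove the claim.

For each $\gP$ choose $z_\gP\in K_\RR$ with $N(z_\gP+y)\geq\lambda q$ for all $y\in\gP$. Put $h=c_0q^{-1/d}$. By Lemma \ref{lem:basic} a), the ideal $\gP^{-1}$ contains an element within distance $h$ of $z_\gP-t$ and another within distance $h$ of $z_\gP-t+3h$. Their difference is non-zero and has $\|\cdot\|_\infty\leq5h<1$ for large $q$. So one of the two, say $x_\gP$, is not in $\calo_K$.

Put $t_\gP=z_\gP-x_\gP$ and $a=s_\gP(x_\gP)$. Then $t_\gP\to t$ and $|a|_\gP=q$. Moreover $a+t_\gP\in z_\gP+\gP$, so $N(a+t_\gP)\geq\lambda q$. We have
\[
\Phi(a)\,\mathbf e(t_\gP)=c_\gP\,\mathbf e(t'_\gP),\qquad c_\gP=\frac1q\prod_\sigma(a+t_\gP)^\sigma,\qquad t'_\gP=\frac1{a+t_\gP},
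\]
with $|c_\gP|\geq\lambda$. The left-hand side is bounded, and $c_\gP$ and the numbers $c_\gP(t'_\gP)^\sigma$ are among its coordinates. So $c_\gP$ and $t'_\gP$ are bounded too. Passing to a subsequence along which $\Phi(a)$, $c_\gP$ and $t'_\gP$ converge, we obtain \eqref{eq:grow}.
\end{proof}

\begin{example}
For $m=19,43,67,163$, the field $\QQ(\sqrt{-m})$ has class number $1$ and Euclidean minimum $(m+1)^2/(16m)>1$; see \cite[\S6.1]{CMT}. Theorems 5.6 and 7.4 of \cite{CMT} apply to none of its primes. By Theorem \ref{teo:main}, it has at every prime a $\CFF$ type of finite level, with exponentially decreasing heights. By Theorem \ref{teo:converse}, at all but finitely many primes no type of level $1$ satisfies even $H(\alpha_n)=O(H(\alpha))$. Thus the set $Z$ of Theorem \ref{teo:main} can be made arbitrarily small, but at these primes it cannot be empty.
\end{example}

\end{document}
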